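\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\ceil}[1]{\lceil{#1}\rceil}
\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\title{\bf Disjoint long cycles in a graph of given minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove Wang's two conjectures on disjoint long cycles, one in corrected form, for all graphs whose order exceeds an absolute constant. More generally, for $k\geq2$, every large $2$-connected graph with at least $\sum r_i$ vertices and minimum degree at least $\sum\ceil{r_i/2}$ contains disjoint cycles of orders at least $r_1,\dots,r_k$, unless every $r_i$ equals $4$, or $k=2$ and $r_1=r_2$ is even. The degree bound is sharp, and in these two cases it must be raised by exactly $1$.
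\end{abstract}

\section{Introduction}

Corr\'adi and Hajnal \cite{CH} proved that minimum degree $2k$ forces $k$ (vertex) disjoint cycles in a graph with at least $3k$ vertices. Suppose we also require each cycle to have order at least $r$. Minimum degree $k\ceil{r/2}-1$ is then not enough: join a clique of this order completely to a large independent set, and every such cycle uses at least $\ceil{r/2}$ vertices of the clique.

Wang \cite{W4} conjectured that this example gives the threshold. His first conjecture says that for $k\geq2$ and odd $r$, every graph with $n\geq kr$ vertices and minimum degree at least $k\ceil{r/2}$ contains $k$ disjoint cycles of order at least $r$. His second says the same for $k\geq3$ and even $r\geq6$, unless $k$ is odd and $kr+1\leq n\leq kr+r-2$. Wang settled the problem for $r=4$, where there are further exceptions \cite{W4}, and for $r=5$ \cite{W5}. He also showed that minimum degree $r+1$ suffices when $k=2$ and $r\geq9$ \cite{W2}. Harvey and Wood \cite{HW} proved that average degree $\frac43kr$ suffices when $k\geq6$, and conjectured that minimum degree $\frac23kr$ suffices when $n\geq kr$.

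More is known when the minimum degree is linear in $n$. El-Zahar \cite{EZ} conjectured that every graph with $r_1+\dots+r_k$ vertices and minimum degree at least $\sum\ceil{r_i/2}$ contains disjoint cycles of orders $r_1,\dots,r_k$. Abbasi \cite{Ab} proved this for all sufficiently large graphs. Bushaw, Czygrinow and Yie \cite{BCY} showed that, for fixed $\alpha>0$, every large $2$-connected graph with minimum degree $\alpha n\leq\delta<n/2-1$ contains every union of even cycles on $2\delta$ vertices, with two families of exceptions. These results do not apply when $n$ is large compared with $kr$. To our knowledge, Wang's conjectures were open in this range for all $k\geq3$ and $r\geq6$.

Here we solve the problem for all large graphs, with no assumption relating $k$ and $r$ to $n$ beyond $n\geq kr$. An \emph{end-block} is a block containing at most one cut-vertex.

\begin{theorem}\label{thm:wang}
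There is an absolute constant $n_1$ such that the following holds for all $k\geq2$ and $r\geq3$. Let $G$ be a graph with at least $\max\{kr,n_1\}$ vertices and minimum degree at least $k\ceil{r/2}$. If $r=4$, or if $k=2$ and $r$ is even, assume that the minimum degree is at least $k\ceil{r/2}+1$. Then $G$ contains $k$ disjoint cycles of order at least $r$, unless $k$ is odd and $V(G)$ is covered by two end-blocks, each with fewer than $\frac12(k+1)r$ vertices.
\end{theorem}

The graphs in the last clause really are exceptions, since every cycle lies in one of the two blocks and each block holds at most $\frac12(k-1)$ of the required cycles. They satisfy $kr+1\leq n\leq kr+r-2$, so Theorem~\ref{thm:wang} proves Wang's second conjecture for large graphs. For odd $r$ they exist exactly when $k$ is odd and $r\geq k+4$. Thus the first conjecture is false as stated (take $k=3$, $r=7$ and two disjoint copies of $K_{13}$), and Theorem~\ref{thm:wang} lists all its large counterexamples. Since $\frac23kr\geq\frac12(k+1)r$ for $k\geq3$, the theorem also proves the minimum degree conjecture of Harvey and Wood for $k\geq2$ and large graphs.

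Note that the restriction $n\geq n_1$ is vacuous once $kr\geq n_1$. Over all $k$ and $r$ together, it leaves only finitely many graphs undecided. We deduce Theorem~\ref{thm:wang} from a result in which the cycles may have different orders.

\section{A Minor Formulation}

Let $H$ be the disjoint union of cycles of orders $r_1\geq\dots\geq r_k\geq3$. A graph has an $H$ minor exactly when it contains disjoint cycles of orders at least $r_1,\dots,r_k$. Reed and Wood \cite{RW} and Harvey and Wood \cite{HW} asked what average degree forces such a minor. Cs\'oka, Lo, Norin, Wu and Yepremyan \cite{CLNWY} gave an upper bound that is sharp when all the cycles are odd. For minimum degree, some connectivity is needed even when $k=1$, where the answer is Dirac's theorem on long cycles in $2$-connected graphs \cite{Di}.

Write $|G|$ for the order of $G$, and let $\tau(H):=\sum\ceil{r_i/2}$. The example in the introduction shows that minimum degree $\tau(H)-1$ does not force an $H$ minor. Call $H$ \emph{exceptional} if $k\geq2$ and either $H=kC_4$, or $H=2C_r$ with $r$ even. In these cases $\tau(H)$ is not enough either, as known examples show \cite{W4,BCY}. For $kC_4$, join $K_{2k-1}$ completely to many copies of $K_2$. For $2C_r$, join $K_3$ completely to many copies of $K_{r-2}$. In both graphs, every sufficiently long cycle uses two vertices of the central clique.

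Let $f(H):=\tau(H)+1$ if $H$ is exceptional, and $f(H):=\tau(H)$ otherwise. Our main result is that $f(H)$ is the exact threshold. For large graphs, it contains the theorems of Dirac and Abbasi, and the $2$-connected case of the Corr\'adi--Hajnal theorem.

\begin{theorem}\label{thm:minor}
There is an absolute constant $n_0$ such that, for every $2$-regular graph $H$, every $2$-connected graph with at least $\max\{|H|,n_0\}$ vertices and minimum degree at least $f(H)$ contains $H$ as a minor.
\end{theorem}

Most of the work goes into the following statement.

\begin{theorem}\label{thm:core}
There are only finitely many pairs $(H,G)$ such that $H$ is a non-exceptional $2$-regular graph with at least two components, and $G$ is a $2$-connected graph with $|G|>2\tau(H)$, with $\delta(G)\geq\tau(H)$, and with no $H$ minor.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Let $G$ be the host graph and $n:=|G|$. For $k=1$ use Dirac's theorem (Lemma~\ref{lem:known}(a)). If $n\leq2\tau(H)$, add one vertex to each of $n-|H|$ odd cycles of $H$. This does not change $\tau(H)$, and Abbasi's theorem applies. If $n>2\tau(H)$ and $H$ is not exceptional, use Theorem~\ref{thm:core}. If $n>2\tau(H)$ and $H$ is exceptional, add one vertex to one cycle. The resulting graph $H'$ is not exceptional, $|H'|\leq n$, and $\tau(H')=f(H)$, so an earlier case applies.
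\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wang}]
Let $n:=|G|$ and $d:=k\ceil{r/2}$. By Theorem~\ref{thm:minor} we may assume that $G$ is not $2$-connected. Take end-blocks $B_1,B_2$ with $|B_1|\geq|B_2|$. In each, the vertices that are not cut-vertices of $G$ induce minimum degree at least $d-1$. So they contain $\floor{k/2}$ of the required cycles, by Lemma~\ref{lem:known}(c). Hence we may assume that $k=2k'-1$. If $G-V(B_1\cup B_2)$ is non-empty, it has minimum degree at least $d-2\geq r-1$, and supplies the last cycle. So we may assume that $B_1,B_2$ cover $V(G)$ and that $|B_1|\geq\max\{k'r,n/2\}$. It suffices to find $k'$ cycles in $B_1$. Note that $f(k'C_r)\leq d-1$, so by Theorem~\ref{thm:minor} we may assume that $B_1$ contains a cut-vertex $c$ of $G$.

Suppose $|B_1|>k'r$. Some neighbour $v$ of $c$ in $B_1$ is not a cut-vertex of $B_1-c$, since every end-block of $B_1-c$ contains such a neighbour. Contracting $cv$ leaves a $2$-connected graph of minimum degree at least $d-1$, and Theorem~\ref{thm:minor} applies.

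Suppose $|B_1|=k'r$. As $|B_1|>d$, we have $r\geq4$. Any two vertices of $B_1-c$ have at least $2d-k'r\geq r$ common neighbours. So a path of order $r-1$ with $c$ in its interior can be built greedily and closed to a cycle of order $r$. The rest of $B_1$ has $(k'-1)r\geq n/4$ vertices and minimum degree at least $d-r\geq(k'-1)\ceil{r/2}$. Abbasi's theorem gives the other $k'-1$ cycles.
\end{proof}

Theorem~\ref{thm:core} is proved in the next section, using lemmas and quoted results collected in Section~\ref{sec:anc}. We first treat fixed $H$, by finding many paths attached to the same bounded sets; compare \cite{BK}. For large $H$, we show that one nearly complete bipartite subgraph, or two nearly complete subgraphs, of the appropriate size force an $H$ minor, however large the host graph is. It then suffices to find one of these structures. In dense host graphs we use the regularity method; this range overlaps with \cite{BCY}, where the same two structures arise, although we do not use that result. In sparse host graphs we separate out the vertices of high degree and remove cycles one at a time.

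\section{Proof of Theorem~\ref{thm:core}}\label{sec:main}

Suppose that there are infinitely many such pairs $(H,G)$. For such a pair write
\[
V:=V(G),\qquad n:=|G|,\qquad s_i:=\ceil{r_i/2},\qquad d:=\tau(H)=s_1+\dots+s_k.
\]
Then $d\geq4$, and $2s_i\leq d$ for $i\geq2$. For $I\subseteq\{1,\dots,k\}$, let $w(I):=\sum_{i\in I}2s_i$. An \emph{$I$-packing} is a family of disjoint cycles $(C_i:i\in I)$ with $|C_i|\geq r_i$. A \emph{packing} is a $\{1,\dots,k\}$-packing, so $G$ has none. An $A$--$B$ path meets $A$ only in its first vertex and $B$ only in its last.

\begin{claim}\label{cl:fixed}
Each $H$ occurs in only finitely many pairs.
\end{claim}
\begin{proof}
Otherwise fix $H$, and take a sequence of graphs $G$ with $n\to\infty$. We pass to subsequences freely. \emph{Bounded} means bounded along the sequence, and \emph{many} means a number tending to infinity.

Let $\ell\geq3$ be least such that the maximum number of disjoint cycles of order greater than $\ell$ is bounded. It exists because $G$ has no packing. By Lemma~\ref{lem:known}(e), there is a bounded set $X_0$ such that $F:=G-X_0$ has no cycle of order greater than $\ell$. If $\ell\geq4$, we may assume that $F$ has many disjoint cycles of order exactly $\ell$, and so $r_1>\ell$.

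We first find an integer $q\in[1,\ell]$ and a bounded set $X\supseteq X_0$ such that
\begin{equation}\label{eq:paths}
\parbox{0.82\textwidth}{$G-X$ contains many disjoint paths of order at least $q$ whose ends have degree at most $q-1$ in $G-X$.}
\end{equation}
Suppose the paths of $F$ have bounded order. Then a depth-first search forest of $F$ has many trees, or has a vertex with many children. In the first case let $X:=X_0$. In the second, obtain $X$ from $X_0$ by adding this vertex and its ancestors. Now $G-X$ has many components. Take a longest path in each, and let $q-1$ be the larger degree of its ends in $G-X$. The path has order at least $q$. If $q\geq3$ then $F$ has a cycle of order at least $q$, so $q\leq\ell$. Many of these paths give the same $q$.

Suppose instead that $F$ has a path $P$ with many vertices. By Lemma~\ref{lem:known}(a), $P$ passes through many blocks of $F$. Let $v_1,v_2,\dots$ be the successive vertices at which it changes block, and let $D_i$ be the component of $F-\{v_i,v_{i+2}\}$ containing $v_{i+1}$. Then $D_i$ meets $P$ only between $v_i$ and $v_{i+2}$, and $D_i\cap D_j=\emptyset$ for $j\geq i+2$. By Lemma~\ref{lem:twolow}, each $D_i$ has a vertex of degree at most $\ell-1$ in $F$. For each multiple $i$ of $\ell+3$, join these vertices of $D_i$ and $D_{i+\ell+1}$ by a path that runs through $D_i$, along $P$, and through $D_{i+\ell+1}$. This gives \eqref{eq:paths} with $X=X_0$ and $q=\ell$.

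Let $a:=d-q+1$. Define $c_i:=0$ if $2s_i\leq q$, and $c_i:=\ceil{r_i/(q+1)}$ otherwise. We show that
\begin{equation}\label{eq:cost}
\text{if $a\geq1$, then $\textstyle\sum_i c_i\geq a+1$.}
\end{equation}
Suppose not. There are sets $A,B\subseteq X$ of size $a$ such that many of the paths in \eqref{eq:paths} have one end complete to $A$ and the other complete to $B$. If $c_i=0$ then $\ell\geq q\geq2s_i\geq4$, and we let $C_i$ be a cycle of order $\ell$ in $G-X$. These cycles meet boundedly many paths, which we discard.

Build the other cycles in turn. Each alternates between at least $c_i$ paths and equally many unused vertices of $A\cup B$, and uses at most $c_i$ vertices from each of $A$ and $B$. If $c_i$ is even, take $c_i$ vertices alternately from $A$ and $B$. If $c_i$ is odd and $A\cap B$ has an unused vertex, take that vertex first and then alternate. Otherwise take $c_i+1$ vertices alternately, which uses $(c_i+1)/2\leq c_i$ from each set. The cycle has order at least $c_i(q+1)\geq r_i$. We obtain a packing, which proves \eqref{eq:cost}.

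Suppose $a\geq2$, and let $g_i:=s_i-c_i\geq0$. By \eqref{eq:cost}, we have $\sum c_i\geq3$ and $\sum2g_i\leq2(q-2)$. In particular $q\geq2$. If $c_i=1$ then $2g_i\geq q-1$. If $c_i\geq2$ then
\[
2g_i\geq r_i-2c_i\geq(c_i-1)(q-1)-1.
\]
Hence every $c_i$ is at most $2$, and at least two are positive. These two must have $c_i=2$ and $r_i=2s_i=q+2$, and every other index has $g_i=0$. But $g_i=0$ forces $c_i=s_i=2$, $q=2$ and $r_i=4$. So $H$ is exceptional, a contradiction.

Therefore $\ell\geq q\geq d\geq4$, and $r_1>\ell$. If $r_1=d+1$, then $q=d$ and $\sum c_i=c_1=1=a$, contrary to \eqref{eq:cost}. So $r_1\geq d+2$. By Dirac's theorem there is a cycle of order at least $r_1$; let $C_1$ be a shortest one. If $|C_1|<2r_1$, then $k-1$ cycles of order $\ell$ complete a packing. Otherwise, by Lemma~\ref{lem:short}, $G-V(C_1)$ is non-empty and has minimum degree at least $d-3$. Since $r_2+\dots+r_k\leq d-2$, Lemma~\ref{lem:known}(c) completes a packing.
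\end{proof}

By Claim~\ref{cl:fixed}, we may fix a pair with $d$ as large as we wish. Let $\eps:=10^{-4}$ and $\xi:=\eps^2/20$. Choose further constants from right to left, with $L:=\ceil{4/\alpha^2}$, so that
\[
1/d\ll\rho\ll\beta\ll1/\Lambda\ll\gamma_L\ll\dots\ll\gamma_1\ll\gamma_0\ll\alpha\ll\kappa\ll\xi.
\]
Let $h:=\ceil{(1-\eps)d}$. A vertex counts as a non-neighbour of itself. A \emph{near-clique} is a set of $h$ vertices, each with at most $\eps d$ non-neighbours in the set. A \emph{near-biclique} is a pair of disjoint sets of $h$ vertices, each vertex having at most $\eps d$ non-neighbours in the opposite set.

Discarding vertices with more than $\eps d$ non-neighbours gives the following two facts.
\begin{itemize}
\item[(F1)] A set of at most $(1+\xi)d$ vertices spanning at least $(1-\xi)d^2/2$ edges contains a near-clique, even after one vertex is removed.
\item[(F2)] Two disjoint sets of at most $(1+\xi)d$ vertices with at least $(1-\xi)d^2$ edges between them contain a near-biclique.
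\end{itemize}
Suppose every vertex of a set $Q$ has at most $t$ non-neighbours in $Q$. Then a graph of maximum degree at most $2$ and order at most $|Q|-2t$ can be embedded in $Q$ one vertex at a time, even if the images of some pairwise non-adjacent vertices are prescribed. The same holds for a bipartite graph in a near-biclique, given $2\eps d$ spare vertices on each side. We call these embeddings \emph{greedy}.

\begin{claim}\label{cl:biclique}
$G$ has no near-biclique.
\end{claim}
\begin{proof}
Let $(A_0,B_0)$ be a near-biclique. We first show that
\begin{equation}\label{eq:outside}
\text{$G-(A_0\cup B_0)$ has no subgraph of minimum degree at least $d/4$.}
\end{equation}
Suppose it has one. If $r_1\leq d/10$, choose $I$ with $d/10\leq w(I)\leq d/4$. The subgraph contains an $I$-packing by Lemma~\ref{lem:known}(c), and the other cycles embed greedily in $(A_0,B_0)$ as even cycles. If $r_1>d/10$, take a cycle of order greater than $d/4$ in the subgraph, and two disjoint paths from it to $A_0\cup B_0$. These give a path with both ends in $A_0\cup B_0$ and at least $d/8$ interior vertices, all outside $A_0\cup B_0$. Close it by a path in the near-biclique whose order has the right parity and lies in $[r_1-d/10+3,\,r_1-d/10+5]$. This path and the other cycles need at most $0.95d+3$ vertices on each side, so they embed greedily. This proves \eqref{eq:outside}.

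Let $A'$ consist of $A_0$ and the vertices outside $A_0\cup B_0$ with at least $d/100$ neighbours in $B_0$. Define $B'$ symmetrically. If $|A'\cup B'|<2d$, the remaining vertices contradict \eqref{eq:outside}. So $|A'\cup B'|\geq2d$. If also $|A'|,|B'|\geq d$, choose disjoint sets $A,B$ of size $d$ with $A_0\subseteq A\subseteq A'$ and $B_0\subseteq B\subseteq B'$, and go to the last step of the proof.

Otherwise we may assume that $|A'|=d-p$, where $1\leq p\leq\eps d$. Let $Y\supseteq B_0$ be the set of vertices outside $A'$ with at least $0.6d$ neighbours in $A_0$. Then $|Y|\geq d+p$, since otherwise $V\setminus(A'\cup Y)$ is non-empty and contradicts \eqref{eq:outside}. A \emph{cherry} is a path of order $3$ in $G-A'$ with both ends in $Y$. We show that there are $p$ disjoint cherries.

Let $S$ be the set of vertices outside $A'$ with at least $d/100$ neighbours in $Y$. Cherries centred in $S$ can be chosen one at a time, so assume that $p':=p-|S|\geq1$. It suffices to find $p'$ disjoint cherries in $G[Y\setminus S]$. A vertex outside $A'\cup Y\cup S$ has fewer than $0.62d$ neighbours in this set, so $V=A'\cup Y\cup S$ by \eqref{eq:outside}. Hence $G[Y\setminus S]$ has minimum degree at least $p'$, maximum degree less than $d/100$, and order at least $d+1$.

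Suppose a maximal family of disjoint cherries in $G[Y\setminus S]$ has fewer than $p'$ members, and let $U$ be its vertex set. Every other vertex of $Y\setminus S$ has at least $p'-1$ neighbours in $U$. Thus $(d-3p)(p'-1)\leq3(p'-1)d/100$, and so $p'=1$ and $U=\emptyset$. Then $G[Y\setminus S]$ is a perfect matching, and it is complete to the set $A'\cup S$ of size $d-1$. As $H$ is not exceptional, some $r_i\neq4$. Build $C_i$ from $s_i-1$ vertices of $A'\cup S$ together with
\begin{itemize}
\item one matching edge, if $r_i=3$;
\item two matching edges and $s_i-3$ single vertices of $Y\setminus S$, if $s_i\geq3$.
\end{itemize}
Build every other $C_j$ from $s_j$ vertices on each side. This uses at most $d+1$ vertices of $Y\setminus S$ and gives a packing. So the $p$ cherries exist.

Let $A$ consist of $A'$ and the centres of the cherries. Let $B$ be a set of $d$ vertices of $Y\setminus A$ that contains the ends of the cherries and, subject to this, as much of $B_0$ as possible. Then $|B\setminus B_0|\leq2\eps d$.

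For the last step, we embed the union $J$ of cycles of orders $2s_1,\dots,2s_k$, with its colour classes mapped onto $A$ and $B$. Call a vertex \emph{special} if it is the centre of a chosen cherry, or if it lies in $(A\setminus A_0)\cup(B\setminus B_0)$ and in no chosen cherry. There are at most $3\eps d$ special vertices. Assign them to vertices of $J$ in the correct classes, pairwise at distance at least $6$.

For the centre of a cherry, map its two neighbours in $J$ to the ends of the cherry. Map the one or two vertices at distance $2$ to unused common neighbours of these ends in $A_0$; the ends have at least $0.2d$ common neighbours there. For any other special vertex, map its two neighbours in $J$ to unused neighbours in $A_0$ or $B_0\cap B$, as appropriate. This is possible because at most $15\eps d$ vertices are used in total. Lemma~\ref{lem:swap}, with $V_1=A_0$ and $V_2=B_0\cap B$, completes the embedding. So $G$ has a packing, a contradiction.
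\end{proof}

Our next aim is to rule out two disjoint near-cliques $Q_1,Q_2$. Given such a pair, let $W$ be the set of vertices outside $Q_1\cup Q_2$ with fewer than $d/100$ neighbours in each of $Q_1$ and $Q_2$. Call disjoint sets $V_1\supseteq Q_1$ and $V_2\supseteq Q_2$ \emph{admissible} if, for $i=1,2$, we have $|V_i\setminus Q_i|\leq3\eps d$ and every vertex of $V_i$ has at least $d/100$ neighbours in $Q_i$.

Let $V_1,V_2$ be admissible, and let $I$ satisfy $\sigma:=|V_1|+|V_2|-w(I)\geq1$. Suppose $I$ cannot be split into $I_1,I_2$ with $w(I_i)\leq|V_i|$ for $i=1,2$. Assign the indices of $I$ to $V_1$ in order, until the next index $j$ does not fit, and assign the later indices to $V_2$. Counting $2s_i$ vertices for index $i$, this leaves $x<2s_j$ spare vertices in $V_1$ and $y$ in $V_2$. Since $j$ fits on neither side,
\begin{equation}\label{eq:xy}
x+y=2s_j+\sigma\qquad\text{and}\qquad x,y\geq\sigma+1.
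\end{equation}
If $x,y\geq4$, then Lemma~\ref{lem:absorb} builds $C_j$ from any two disjoint $V_1$--$V_2$ paths, a path of order $x$ in $V_1$ and a path of order $y$ in $V_2$, together with all the other cycles. The same lemma gives an $I$-packing if $I$ can be split. Hence:
\begin{equation}\label{eq:split}
\parbox{0.82\textwidth}{if $w(I)\leq|V_1|+|V_2|-3$ and $P,P'$ are disjoint $V_1$--$V_2$ paths, then there is an $I$-packing within $V_1\cup V_2\cup V(P)\cup V(P')$.}
\end{equation}

\begin{claim}\label{cl:W}
If $Q_1,Q_2$ are disjoint near-cliques, then $W\neq\emptyset$ and $\delta(G[W])\geq0.97d$.
\end{claim}
\begin{proof}
If $n-|W|\geq2d+3$, there are admissible sets with $2d+3$ vertices in total, and \eqref{eq:split} gives a packing. So $n-|W|\leq2d+2$. Each vertex of $W$ therefore has at most $0.02d+3\eps d$ neighbours outside $W$, and it remains to show that $W\neq\emptyset$.

Suppose $W=\emptyset$. Partition $V$ into admissible sets $V_1,V_2$, and let $I=\{1,\dots,k\}$. Then $\sigma=n-2d\in\{1,2\}$, and \eqref{eq:xy} holds. Call a vertex outside $Q_1\cup Q_2$ \emph{shared} if it has at least $d/100$ neighbours in both $Q_1$ and $Q_2$.

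Suppose there are two shared vertices $u,v$, and choose the partition with $u,v\in V_1$. If $x\in\{2,3\}$, moving $u$ and $v$ to $V_2$ lets $I$ be split. If $x\geq4$, apply Lemma~\ref{lem:absorb} to $V_1$ with a $u$--$v$ path of order $x$, and to $V_2\cup\{u,v\}$ with a $u$--$v$ path of order $y+2$. Either way there is a packing.

So at most one vertex is shared. Place it on the side where it has at least $0.49d$ neighbours in $Q_i$. Every other vertex of $V_i$ has at least $0.98d$ neighbours in $Q_i$. So any two vertices of $V_i$ have a common neighbour in $V_i$, and Lemma~\ref{lem:absorb} gives a packing whenever $x,y\geq3$. By \eqref{eq:xy} and symmetry, we may assume that $\sigma=1$, $x=2$ and $y=2s_j-1\geq3$.

We now obtain $C_j$, and hence a packing, if some vertex of $V_1$ has two neighbours in $V_2$, or if two adjacent vertices of $V_1$ have distinct neighbours in $V_2$. Assume the first does not happen. Then $|V_1|\geq d$. If $|V_1|=d$ then $V_1$ is a clique, and two disjoint $V_1$--$V_2$ edges give the second outcome. Otherwise $|V_2|\leq d$, so every vertex of $V_2$ has a neighbour in $V_1$. These neighbours are distinct, and at least $h-3\eps d$ of them lie in $Q_1$. Two of them are adjacent, which again gives the second outcome.
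\end{proof}

\begin{claim}\label{cl:cliques}
$G$ does not contain two disjoint near-cliques.
\end{claim}
\begin{proof}
Let $Q_1,Q_2$ be disjoint near-cliques. Choose disjoint $Q_1$--$Q_2$ paths $P,P'$ of minimum total order, and let $W':=W\setminus V(P\cup P')$. Both paths are induced, and every vertex of $W'$ has at most three neighbours on each.

Suppose $W'=\emptyset$. By Claim~\ref{cl:W}, both paths meet $W$. The first vertex of $W$ on either path has a neighbour on the other path at least two steps beyond the first vertex of $W$ there. Switching along these two edges gives a shorter pair of paths, a contradiction. So $W'\neq\emptyset$ and $\delta(G[W'])\geq0.96d$.

If $0.01d\leq w(I)\leq0.95d$ for some $I$, then $W'$ contains an $I$-packing by Lemma~\ref{lem:known}(c), and \eqref{eq:split} with $V_i=Q_i$ gives the other cycles. So there is no such $I$. Hence one or two indices have $2s_i>0.95d$. The other indices, which we call \emph{small}, form a set $I_0$ with $w(I_0)<0.01d$.

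Suppose only the index $1$ is not small. Let $C_1$ be a shortest cycle of order at least $r_1$. If $C_1$ misses $0.1d$ vertices of $Q_1$ or of $Q_2$, the small cycles embed greedily there. So $C_1$ contains at least $0.89d$ vertices of each. It therefore has a chord, and $|C_1|<4d$ by Lemma~\ref{lem:short}. Cut $C_1$ into $41$ paths of order at most $0.1d$. One of them has at least $0.02d$ vertices in $Q_1$, and so has a chord. By minimality, $|C_1|<r_1+0.1d\leq2.1d$. Thus $C_1$ has at most $0.32d$ vertices in $W$, and Lemma~\ref{lem:known}(c) finds the small cycles in $W\setminus V(C_1)$.

So exactly the indices $1$ and $2$ are not small, and $r_1\leq1.05d$. Also $r_2\leq d-1$, since $r_2=d$ would make $H$ exceptional. By \eqref{eq:split}, $G[W']$ has no cycle of order at least $r_2$. An end-block of $G[W']$ therefore has fewer than $d+3$ vertices, by Lemma~\ref{lem:known}(d) with $t=\ceil{d/2}$. Remove its cut-vertex, if it has one. This leaves a set $Q_3$ of at least $0.96d$ vertices, each with at most $0.05d$ non-neighbours in $Q_3$. Greedy embedding now gives the following.
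\begin{equation}\label{eq:pair}
\parbox{0.82\textwidth}{For $i\neq j$, two disjoint $Q_i$--$Q_j$ paths extend within $Q_i\cup Q_j$ to an $(I_0\cup\{1\})$-packing, avoiding any one given vertex not on the paths.}
\end{equation}
(Form $C_1$ using $\ceil{0.6d}$ vertices of each set.)

Suppose $G$ has a cut $T=\{u,v\}$. Each $Q_i\setminus T$ is connected, so some component $D$ of $G-T$ meets at most one of $Q_1,Q_2,Q_3$. If $r_2=d-1$, then $k=2$ and $r_1\leq d+1$. In this case Lemma~\ref{lem:twolow} finds $C_1$ in $G[V(D)\cup T]$, and another component contains $C_2$ because it has minimum degree at least $d-2$.

If $r_2\leq d-2$, let $P_0$ be a shortest $u$--$v$ path with interior in $D$ (the edge $uv$, if present). The graph $(G-V(D))\cup P_0$ is $2$-connected and contains two of the sets $Q_i$. So it contains an $(I_0\cup\{1\})$-packing by \eqref{eq:pair}. Since $P_0$ is induced, $D-V(P_0)$ is non-empty. Each of its vertices has at most three neighbours on $P_0$. So it has minimum degree at least $d-3$, and contains $C_2$.

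Hence $G$ is $3$-connected. Add two new vertices complete to $Q_2$ and two complete to $Q_3$, and apply Menger's theorem between $Q_1$ and the four new vertices.

Suppose we obtain four disjoint paths. Then $G$ has four disjoint induced paths starting in $Q_1$, two ending in $Q_2$ and two in $Q_3$. Each has at most $\eps d+2$ vertices in $Q_1$ and in $Q_2$, and at most $0.05d+2$ in $Q_3$. Greedily close the first pair by paths of order $\ceil{0.3d}$ in $Q_1$ and $\ceil{0.8d}$ in $Q_2$. Close the second pair by paths of order $\ceil{0.6d}$ in $Q_1$ and $\ceil{0.5d}$ in $Q_3$. Both cycles have order at least $1.1d$, and the small cycles still fit in $Q_2$.

Otherwise there is a separator $T$ with $|T|\leq3$. As $G$ is $3$-connected, $T$ consists of three vertices of $G$, and it separates $Q_1$ from $Q_2\cup Q_3$. Let $D$ be the component of $G-T$ containing $Q_1\setminus T$. Take three disjoint $Q_2$--$Q_3$ paths, and discard one with the most vertices in $T$. Each of the other two has at most one vertex in $T$. So they avoid $D$ and some vertex $z\in T$. By \eqref{eq:pair}, there is an $(I_0\cup\{1\})$-packing avoiding $V(D)\cup\{z\}$. Every vertex of $D$ has at least $d-2$ neighbours in this set, so Lemma~\ref{lem:twolow} finds a cycle of order at least $d-1\geq r_2$ there. In every case $G$ has a packing, a contradiction.
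\end{proof}

It remains to find a near-biclique or two disjoint near-cliques. We begin with dense graphs, using the reduced graph described before Lemma~\ref{lem:matching}.

\begin{claim}\label{cl:dense}
$n>\Lambda d$.
\end{claim}
\begin{proof}
If $n\leq(2+\kappa)d$, apply Lemma~\ref{lem:dirac} with $\zeta=\xi/100$. Since $G$ has no packing, there is a set $A$ of $\floor{n/2}$ vertices with $e(A)\leq\zeta n^2$ or $e(A,V\setminus A)\leq\zeta n^2$. By the minimum degree and (F2) or (F1), this contradicts Claim~\ref{cl:biclique} or~\ref{cl:cliques}.

Suppose $(2+\kappa)d<n\leq\Lambda d$. Let $R$ be a reduced graph of $G$, with clusters of size $m$. Then $\delta(R)\geq(1-\alpha)d/m$, and $d/m\geq1/(\rho\Lambda)$ is large. By Lemma~\ref{lem:matching}, every matching within at most two components of $R$ has fewer than $(1+\alpha)d/m$ edges.

Suppose $R$ has two components $R_1,R_2$. Each $R_i$ has a path of order $\min\{|R_i|,2\delta(R)+1\}$, and so a matching with at least $\min\{(|R_i|-1)/2,\delta(R)\}\geq\delta(R)/2$ edges. It follows that $|R_i|<(1+4\alpha)d/m$ for $i=1,2$. By (F1), the clusters of each $R_i$ contain a near-clique, contrary to Claim~\ref{cl:cliques}.

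So $R$ is connected. By the Tutte--Berge formula, there is a set $S\subseteq V(R)$ with
\[
|S|+\sum_Z\floor{|Z|/2}<(1+\alpha)d/m,
\]
where $Z$ runs over the components of $R-S$. Since $|R|\geq(2+\kappa-\alpha)d/m$, there are at least $(\kappa-3\alpha)d/m$ components. One of them has at most $\Lambda/(\kappa-3\alpha)\leq\alpha d/m$ clusters, so $|S|\geq(1-2\alpha)d/m$. Hence the components with more than one cluster contain at most $9\alpha d/m$ clusters in total. The single-cluster components therefore contain at least $(1-10\alpha)d$ vertices of $G$. Each of these has at least $(1-\alpha)d$ neighbours among the at most $(1+\alpha)d$ vertices in the clusters of $S$. By (F2), this contradicts Claim~\ref{cl:biclique}.
\end{proof}

By Lemma~\ref{lem:known}(c), $G$ has no subgraph of minimum degree at least $2d$, so its degree sum is less than $4dn$. Hence, for some $0\leq j<L$, the vertices with degree in $[\gamma_{j+1}n,\gamma_jn)$ have degree sum at most $\alpha^2dn$. Let $\gamma:=\gamma_j$ and $\gamma':=\gamma_{j+1}$. Let $X$ be the set of vertices of degree at least $\gamma n$, so $|X|\leq4d/\gamma$. Let $F$ be the subgraph induced by the vertices of degree less than $\gamma'n$.

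Write $d_X(v)$ and $d_F(v)$ for the numbers of neighbours of $v$ in $X$ and in $F$. At most $4d/\gamma'\leq\alpha n$ vertices lie outside $F$. At most $\alpha n$ vertices have more than $\alpha d$ neighbours outside $X\cup V(F)$. So all but $2\alpha n$ vertices $v$ of $G$ satisfy
\begin{equation}\label{eq:normal}
v\in V(F)\qquad\text{and}\qquad d_X(v)+d_F(v)\geq(1-\alpha)d.
\end{equation}

\begin{claim}\label{cl:high}
Fewer than $\alpha n$ vertices $v\notin X$ have $d_X(v)\geq(1-2\alpha)d$.
\end{claim}
\begin{proof}
Otherwise take a set $X'$ of $2|X|$ such vertices, and let $\Gamma$ be the bipartite graph between $X$ and $X'$. Then $d\leq|\Gamma|\leq\Lambda d$. Let $R$ be a reduced graph of $\Gamma$ whose clusters, of size $m$, respect the bipartition. There are at least as many clusters in $X'$ as in $X$.

Choose a minimal non-empty set $\mathcal A$ of clusters in $X'$ with $|N_R(\mathcal A)|\leq|\mathcal A|$. Each vertex in a cluster of $\mathcal A$ has at least $(1-3\alpha)d$ neighbours in the clusters of $N_R(\mathcal A)$. By minimality and Hall's theorem, $|N_R(\mathcal A)|=|\mathcal A|$, and $R[\mathcal A\cup N_R(\mathcal A)]$ is connected and has a perfect matching. By Lemma~\ref{lem:matching}, $|\mathcal A|<(1+\alpha)d/m$. Now (F2) gives a near-biclique, contrary to Claim~\ref{cl:biclique}.
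\end{proof}

The next claim lets us remove cycles from $F$ while losing few edges.

\begin{claim}\label{cl:cheap}
Let $F'\subseteq F$ have at least $\alpha^2dn/4$ edges, and let $r\geq3$. If $F'$ has a cycle of order at least $r$, then it has one whose vertices are incident with at most $2\gamma'rn$ edges of $F'$.
\end{claim}
\begin{proof}
Any cycle of order between $r$ and $2r$ will do. Since $G$ has no $K_{2d}$ minor and $d$ is large, Lemma~\ref{lem:known}(f) shows that $F'$ contains $K_{s,s}$ for $s=\ceil{1/\gamma'}$. This deals with $r\leq2/\gamma'$. For larger $r$, take a shortest cycle of order at least $r$ in $F'$. If its order is at least $2r$, then by Lemma~\ref{lem:short} its vertices are incident with at most $3n\leq2\gamma'rn$ edges.
\end{proof}

\begin{claim}\label{cl:middle}
Let $Y$ be the set of vertices $v$ satisfying \eqref{eq:normal} and $\alpha d\leq d_X(v)<(1-2\alpha)d$. Then $|Y|<\alpha n$.
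\end{claim}
\begin{proof}
Suppose not. Each $v\in Y$ has $d_F(v)\geq\alpha d$. So the edges of $F$ with an end in $Y$ form a graph $F_Y$ with at least $\alpha^2dn/2$ edges. Let $\lambda:=\alpha^2d/4$ and $N:=\floor{1/\sqrt{\gamma'}}$. By Lemma~\ref{lem:known}(b), every subgraph of $F_Y$ with at least $\lambda n$ edges has a cycle of order at least $\lambda$.

For each $i$ with $r_i\leq\lambda$, choose $C_i$ in $F_Y$ by Claim~\ref{cl:cheap} and delete its vertices. Then choose and delete $N$ paths of order $\ceil\lambda$. At most $(4\gamma'+\sqrt{\gamma'})dn\leq\lambda n$ edges are lost in total, so every choice is possible. Trim at most one vertex from each end of each path, so that its ends lie in $Y$. The resulting paths $P_1,\dots,P_N$ have order at least $\alpha^2d/5$.

Let $A_j,B_j$ be the neighbourhoods in $X$ of the two ends of $P_j$. Then $|A_j\times B_j|\geq c|X|^2$, where $c:=(\alpha\gamma/4)^2$. So at least $c|X|^2/2$ elements of $X\times X$ lie in at least $cN/2$ of these products. Let $t:=2\ceil{5/\alpha^2}\ceil{8/\alpha^2}$. Since $\gamma'\ll\gamma$, we have $cN/2\geq t$. Hence some $t$ of the products have at least $c|X|^2/2^{N+1}$ elements in common. Their intersection is a product $A\times B$, and since $|X|\geq\alpha d$ is large, $|A|,|B|\geq2t$.

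At most $8/\alpha^2$ indices have $r_i>\lambda$. For each of them, join $2\ceil{5/\alpha^2}$ of these $t$ paths into a cycle, using new vertices alternately from $A$ and $B$. Each such cycle has order at least $2d$. So $G$ has a packing, a contradiction.
\end{proof}

By \eqref{eq:normal} and Claims~\ref{cl:high} and~\ref{cl:middle}, all but $4\alpha n$ vertices of $G$ lie in $F$ and have $d_F(v)\geq(1-2\alpha)d$. Let $C_1$ be a shortest cycle of order at least $r_1$ in $G$. By Lemma~\ref{lem:short}, its vertices are incident with at most $\max\{4\gamma'dn,3n\}=4\gamma'dn$ edges of $F$. Delete them from $F$. Then use Claim~\ref{cl:cheap} to choose and delete $C_2,C_3,\dots$ for as long as possible. At most $8\gamma'dn$ edges are lost in total.

Since $G$ has no packing and $r_i\leq d$ for $i\geq2$, the process stops at a graph $F'$ with no cycle of order at least $d$. Add isolated vertices so that $V(F')=V$. For a graph $J$, let
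\[
\operatorname{def}(J):=\sum_{v\in V(J)}\max\{0,d-\deg_J(v)\}.
\]
Then $\operatorname{def}(F')\leq7\alpha dn$, and so $e(F')\geq(1-7\alpha)dn/2$.

The blocks $B$ of $F'$ satisfy $\sum(|B|-1)\leq n$, and $e(B)\leq d(|B|-1)/2$ by Lemma~\ref{lem:known}(b). Call $B$ \emph{large} if $|B|>d/2$. Every other block has $e(B)\leq d(|B|-1)/4$. Comparing with the lower bound on $e(F')$, the other blocks contain at most $3.5\alpha dn$ edges in total. Deleting these edges raises $\operatorname{def}(F')$ to at most $14\alpha dn$. It follows that the large blocks have total order at least $(1-14\alpha)n$.

There are at most $3n/d$ large blocks. So there are at most $6n/d$ incidences between a large block and a vertex lying in more than one large block. Hence
\[
\sum_{B\text{ large}}\operatorname{def}(B)\leq14\alpha dn+6n\leq15\alpha dn.
\]
Call a large block $B$ \emph{good} if $\operatorname{def}(B)\leq64\alpha d|B|$. The good blocks have total order at least $n/2$. In a good block $B$, all but $8\sqrt\alpha\,|B|$ vertices have degree at least $(1-8\sqrt\alpha)d$. Lemma~\ref{lem:known}(d) with $t=\ceil{d/2}$ then gives $|B|\leq(1+20\sqrt\alpha)d$. Also, $B$ has average degree at least $(1-64\alpha)d$, so (F1) applies to it.

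Since $n>\Lambda d$, there are two good blocks. They share at most one vertex, so (F1) gives two disjoint near-cliques. This contradicts Claim~\ref{cl:cliques}, and completes the proof of Theorems~\ref{thm:wang}, \ref{thm:minor} and~\ref{thm:core}.

\section{Ancillary Lemmas}\label{sec:anc}

We first state the known results that were used, apart from Abbasi's theorem, which is stated in the introduction.

\begin{lemma}\label{lem:known}
\leavevmode
\begin{itemize}
\item[(a)] \textup{(Dirac \cite{Di}.)} A $2$-connected graph $G$ has a cycle of order at least $\min\{|G|,2\delta(G)\}$. If it has no cycle of order greater than $\ell$, then every path in it has at most $\ell^2$ edges.
\item[(b)] \textup{(Erd\H os and Gallai \cite{EG}.)} For $r\geq3$, an $n$-vertex graph with no cycle of order at least $r$ has at most $(r-1)(n-1)/2$ edges.
\item[(c)] \textup{(Stiebitz \cite{St}.)} A graph of minimum degree at least $a+b+1$ can be partitioned into induced subgraphs of minimum degree at least $a$ and at least $b$. Hence minimum degree $r_1+\dots+r_j-1$ forces disjoint cycles of orders at least $r_1,\dots,r_j$.
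\item[(d)] \textup{(Li and Ning \cite{LN}.)} A $2$-connected $n$-vertex graph with at least $n/2+t$ vertices of degree at least $t$ has a cycle of order at least $2t$.
\item[(e)] \textup{(Birmel\'e, Bondy and Reed \cite{BBR}.)} If a graph has no $t$ disjoint cycles of order at least $\ell$, then all such cycles are met by a set whose size is bounded in terms of $t$ and $\ell$.
\item[(f)] \textup{(K\"uhn and Osthus \cite{KO}.)} For fixed $s\geq2$, every $K_{s,s}$-free graph of average degree at least $x$ has a complete minor of order $x^{1+1/(2s-2)+o(1)}$.
\item[(g)] \textup{(Bondy and Simonovits \cite{BS}.)} For $s\geq2$, an $n$-vertex graph with more than $100sn^{1+1/s}$ edges has a cycle of order $2s$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:dirac}
Let $1/n\ll\kappa\ll\zeta$, and let $G$ be an $n$-vertex graph with $\delta(G)\geq(\frac12-\kappa)n$. Then $G$ contains every disjoint union of even cycles on at most $n$ vertices, or there is a set $A$ of $\floor{n/2}$ vertices with $e(A)\leq\zeta n^2$ or $e(A,V(G)\setminus A)\leq\zeta n^2$.
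\end{lemma}
\begin{proof}
Choose $\kappa\ll\nu\ll\theta\ll\zeta$. By a lemma of K\"uhn, Lapinskas and Osthus \cite{KLO} (see also \cite[Section~1.3]{CKLOT}), either $A$ exists or $G$ is a robust $(\nu,\theta)$-expander. The latter means that whenever $\theta n\leq|S|\leq(1-\theta)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ neighbours in $S$. Knox and Treglown \cite{KT} proved that such a graph, of minimum degree at least $n/3$, contains every $n$-vertex bipartite graph of bounded degree and bandwidth $o(n)$. A union of even cycles and isolated vertices has bandwidth at most $2$.
\end{proof}

The next two lemmas are standard.

\begin{lemma}\label{lem:short}
Let $C$ be a shortest cycle of order at least $r\geq3$ in a graph. If $|C|\geq2r$, then $C$ is induced, and every other vertex has at most three neighbours on $C$.
\end{lemma}
\begin{proof}
A chord, together with the longer arc between its ends, would give a shorter cycle of order at least $r$. So would a vertex outside $C$ with two neighbours at distance at least $3$ on $C$. Since $|C|\geq6$, at most three vertices of $C$ are pairwise at distance at most $2$.
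\end{proof}

\begin{lemma}\label{lem:twolow}
Let $t\geq3$. If a graph has at least one vertex of degree at least $t$, and at most two vertices of degree less than $t$, then it has a cycle of order at least $t+1$.
\end{lemma}
\begin{proof}
We may assume that the graph is connected. Choose distinct vertices $u,v$ so that all others have degree at least $t$. If $v$ has degree $1$, delete it, and let its neighbour take the role of $v$ unless that neighbour is $u$. Now $v$, if present, has degree at least $2$.

Take a longest path $x_0\dots x_j$ with $x_0=u$. If $x_j=v$, then $v$ has a neighbour $x_i$ with $i\leq j-2$, and $x_0\dots x_ix_j\dots x_{i+1}$ is another longest path from $u$. So we may assume that $x_j\notin\{u,v\}$. Then $x_j$ has at least $t$ neighbours, all on the path, and the earliest gives the cycle.
\end{proof}

The following lemma uses the exchange argument of Sauer and Spencer \cite{SS}.

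\begin{lemma}\label{lem:swap}
Let $J$ be a bipartite graph of maximum degree at most $2$, with colour classes $J_1,J_2$. Let $V_1,V_2\subseteq V(G)$ be equal or disjoint, and suppose that every vertex of either set has at most $t$ non-neighbours in the other. Let $Z\subseteq V(J)$ contain more than $4t$ vertices of each class. Let $\phi:V(J)\to V(G)$ be an injection that embeds $J-Z$, with $\phi(u)\in V_i$ whenever $u\in J_i$ lies in $Z$ or has a neighbour in $Z$. Then the values of $\phi$ on $Z$ can be permuted to give an embedding of $J$.
\end{lemma}
\begin{proof}
Permute the values within $Z\cap J_1$ and within $Z\cap J_2$ so that as few edges as possible are mapped to non-edges. Suppose such an edge remains, with an end $u\in Z\cap J_i$. At most $2t$ vertices $z\in Z\cap J_i$ have $\phi(z)$ non-adjacent to some vertex of $\phi(N_J(u))$. At most $2t$ have $\phi(u)$ non-adjacent to some vertex of $\phi(N_J(z))$. Choose $z$ of neither kind, and exchange $\phi(u)$ and $\phi(z)$. Every edge at $u$ or $z$ is now mapped to an edge, contrary to minimality.
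\end{proof}

In the remaining lemmas the constants are those of Section~\ref{sec:main}.

\begin{lemma}\label{lem:absorb}
Let $Q$ be a near-clique in $G$. Let $U\supseteq Q$ satisfy $|U\setminus Q|\leq3\eps d$, and suppose that every vertex of $U$ has at least $d/100$ neighbours in $Q$. Let $J$ be a disjoint union of even cycles and at most one path, with $|J|\leq|U|$. Then $G[U]$ contains a copy of $J$. If the path has order at least $4$, its ends may be mapped to any two given vertices of $U$. Otherwise it may be mapped to any given path of the same order in $G[U]$.
\end{lemma}
\begin{proof}
Add isolated vertices so that $|J|=|U|$ and the colour classes differ in size by at most $1$. If the path has order at most $3$, map it as prescribed. Otherwise map its ends as prescribed, and map their neighbours in $J$ to two adjacent vertices of $Q$, each adjacent to the relevant end.

Assign the unused vertices of $U\setminus Q$ to vertices of $J$ at distance at least $4$ from each other and from the vertices already mapped. Map the neighbours in $J$ of each to unused neighbours in $Q$. At most $9\eps d+4$ vertices have now been mapped. Map the set $Z$ of remaining vertices of $J$ bijectively to the unused vertices of $Q$, and apply Lemma~\ref{lem:swap} with $V_1=V_2=Q$.
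\end{proof}

Finally, we recall the degree form of Szemer\'edi's regularity lemma; see \cite{KS}. A pair of sets of size $m$ is \emph{$\rho$-regular} if, between any two subsets of size at least $\rho m$, the edge density is within $\rho$ of the density of the pair. Let $\Gamma$ be a graph with $d\leq|\Gamma|\leq\Lambda d$, whose vertex set is divided into at most two parts. Then all but $\rho|\Gamma|$ vertices can be divided into \emph{clusters} of equal size $m\leq\rho|\Gamma|$, each within one part, and the number of clusters is bounded in terms of $\rho$. There is a \emph{reduced graph} $R$ on the clusters in which adjacent clusters form a $\rho$-regular pair of density at least $\beta$. Moreover, each vertex in a cluster $U$ has all but $(\beta+2\rho)|\Gamma|\leq\alpha d$ of its neighbours in clusters adjacent to $U$ in $R$.

The next lemma is a version of \L uczak's connected matching method \cite{Lu}.

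\begin{lemma}\label{lem:matching}
Let $\Gamma$ and $R$ be as above, where $\Gamma$ is a subgraph of a $2$-connected graph $G$. Suppose $R$ has a matching $M$ with at least $(1+\alpha)d/m$ edges, contained in at most two components. Let $s_1,\dots,s_k\geq2$ be integers with sum $d$. Then $G$ contains disjoint cycles of orders at least $2s_1,\dots,2s_k$.
\end{lemma}
\begin{proof}
Consider only the components that meet $M$. Let $\mu:=\alpha/10$, and \emph{reserve} $\ceil{\mu m}$ vertices in each cluster. For each cluster $U$, fix a neighbour $U^+$ in $R$. Call $v\in U$ \emph{typical} if it has at least $\beta\mu m/2$ reserved neighbours in $U^+$. All but $\rho m$ vertices of each cluster are typical. Let $T_i$ be the set of typical vertices in the $i$th component.

Any two vertices $u,v\in T_i$ are joined by a path with at most $|R|+2$ interior vertices, all of them reserved and typical, and avoiding any given set of at most $\rho m$ vertices. To see this, call a vertex \emph{allowed} if it meets these conditions and is not $u$ or $v$. Let $u\in U$ and $v\in U'$. Choose disjoint sets of at least $2\rho m$ allowed neighbours of $u$ in $U^+$ and of $v$ in $(U')^+$. Follow a path in $R$ from $U^+$ to $(U')^+$, or the walk $U^+UU^+$ if these clusters coincide. By regularity, at each step all but $\rho m$ of the allowed vertices of the next cluster can be reached from the first set. So we reach the second set.

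If there are two components, fix two disjoint $T_1$--$T_2$ paths $P,P'$ in $G$. Everything else that we use will lie in $T_1\cup T_2$.

Write each $s_i>\rho m$ as a sum of integers in $[\rho m/3,\rho m]$, and leave each other $s_i$ as a single term. List the terms in order of $i$, and list the edges of $M$ one component at a time. For each term $s$ in turn, find a cycle of order $2s$ between the two clusters of the current edge of $M$. Use only unused, unreserved, typical vertices that are not on $P$ or $P'$. Move to the next edge of $M$ when one of the two clusters has fewer than $\mu m$ such vertices.

Until we move on, the available vertices span at least $\beta\mu^2m^2/2$ edges. Since $s(2m)^{1/s}\leq2\rho m$ for $2\leq s\leq\rho m$, the cycle exists by Lemma~\ref{lem:known}(g). Before we leave an edge of $M$, it has received terms with sum at least $(1-3\mu)m$. As $(1+\alpha)(1-3\mu)>1$, every term is placed.

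For each $s_i$ that was split, delete an edge from each of its cycles, and join the resulting paths into one cycle using the short paths described above. At most one index $i$ has terms in both components, and for that index we also use $P$ and $P'$. The number of short paths needed is bounded in terms of $\rho$, so they can be chosen to be internally disjoint and to avoid the ends of $P$ and $P'$.
\end{proof}

\section{Open Problems}

Our constants $n_0$ and $n_1$ are not explicit, and the proof says nothing about smaller graphs. We know of no reason for them to be needed.

\begin{conjecture}\label{conj:all}
For every $2$-regular graph $H$, every $2$-connected graph with at least $|H|$ vertices and minimum degree at least $f(H)$ contains $H$ as a minor.
\end{conjecture}

For non-exceptional $H$, the case $|G|=|H|$ of Conjecture~\ref{conj:all} is El-Zahar's conjecture, which we believe is still open for small graphs. A more accessible target is to stay away from the spanning case. By Theorem~\ref{thm:minor}, Conjecture~\ref{conj:all} holds for every $H$ whenever $|G|\geq c|H|$, for some absolute constant $c$. It would be interesting to prove this with a small explicit value, such as $c=2$, and without the regularity lemma.

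Finally, the conjecture of Harvey and Wood \cite{HW} that minimum degree $\frac23kr$ suffices is now undecided for only finitely many graphs when $k\geq2$. For $r\geq6$ its degree bound exceeds the one in Theorem~\ref{thm:wang} by at least $kr/12$, so a direct argument may be able to settle the remaining cases.

\begin{thebibliography}{99}
\small
\bibitem{Ab} S.~Abbasi. \emph{The solution of the El-Zahar problem}. PhD thesis, Rutgers University, 1998.
\bibitem{BBR} E.~Birmel\'e, J.~A. Bondy and B.~A. Reed. The Erd\H os--P\'osa property for long circuits. \emph{Combinatorica} 27 (2007).
\bibitem{BK} T.~B\"ohme and A.~Kostochka. Disjoint $K_r$-minors in large graphs with given average degree. \emph{European J. Combin.} 26 (2005).
\bibitem{BS} J.~A. Bondy and M.~Simonovits. Cycles of even length in graphs. \emph{J. Combin. Theory Ser. B} 16 (1974).
\bibitem{BCY} N.~Bushaw, A.~Czygrinow and J.~Yie. Even cycles in dense graphs. arXiv:1806.09651.
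\bibitem{CH} K.~Corr\'adi and A.~Hajnal. On the maximal number of independent circuits in a graph. \emph{Acta Math. Acad. Sci. Hungar.} 14 (1963).
\bibitem{CKLOT} B.~Csaba, D.~K\"uhn, A.~Lo, D.~Osthus and A.~Treglown. Proof of the $1$-factorization and Hamilton decomposition conjectures. \emph{Mem. Amer. Math. Soc.} 244 (2016).
\bibitem{CLNWY} E.~Cs\'oka, I.~Lo, S.~Norin, H.~Wu and L.~Yepremyan. The extremal function for disconnected minors. \emph{J. Combin. Theory Ser. B} 126 (2017).
\bibitem{Di} G.~A. Dirac. Some theorems on abstract graphs. \emph{Proc. London Math. Soc.} (3) 2 (1952).
\bibitem{EZ} M.~H. El-Zahar. On circuits in graphs. \emph{Discrete Math.} 50 (1984).
\bibitem{EG} P.~Erd\H os and T.~Gallai. On maximal paths and circuits of graphs. \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959).
\bibitem{HW} D.~J. Harvey and D.~R. Wood. Cycles of given size in a dense graph. \emph{SIAM J. Discrete Math.} 29 (2015). arXiv:1502.03549.
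\bibitem{KT} F.~Knox and A.~Treglown. Embedding spanning bipartite graphs of small bandwidth. \emph{Combin. Probab. Comput.} 22 (2013).
\bibitem{KS} J.~Koml\'os and M.~Simonovits. Szemer\'edi's regularity lemma and its applications in graph theory. In \emph{Combinatorics, Paul Erd\H os is Eighty}, Vol.~2, 1996.
\bibitem{KLO} D.~K\"uhn, J.~Lapinskas and D.~Osthus. Optimal packings of Hamilton cycles in graphs of high minimum degree. \emph{Combin. Probab. Comput.} 22 (2013).
\bibitem{KO} D.~K\"uhn and D.~Osthus. Complete minors in $K_{s,s}$-free graphs. \emph{Combinatorica} 25 (2005).
\bibitem{LN} B.~Li and B.~Ning. A strengthening of Erd\H os--Gallai theorem and proof of Woodall's conjecture. \emph{J. Combin. Theory Ser. B} 146 (2021).
\bibitem{Lu} T.~\L uczak. $R(C_n,C_n,C_n)\leq(4+o(1))n$. \emph{J. Combin. Theory Ser. B} 75 (1999).
\bibitem{RW} B.~Reed and D.~R. Wood. Forcing a sparse minor. \emph{Combin. Probab. Comput.} 25 (2016).
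\bibitem{SS} N.~Sauer and J.~Spencer. Edge disjoint placement of graphs. \emph{J. Combin. Theory Ser. B} 25 (1978).
\bibitem{St} M.~Stiebitz. Decomposing graphs under degree constraints. \emph{J. Graph Theory} 23 (1996).
\bibitem{W4} H.~Wang. An extension of the Corr\'adi--Hajnal theorem. \emph{Australas. J. Combin.} 54 (2012).
\bibitem{W2} H.~Wang. Disjoint long cycles in a graph. \emph{Sci. China Math.} 56 (2013).
\bibitem{W5} H.~Wang. Disjoint cycles of order at least $5$. \emph{Australas. J. Combin.} 71 (2018).
\end{thebibliography}

\end{document}
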